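\documentclass[a4paper]{amsart}

\usepackage[margin=3cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\CCC}{\mathscr C}
\newcommand{\MMM}{\mathscr M}
\newcommand{\RRR}{\mathscr R}
\newcommand{\SSS}{\mathscr S}
\newcommand{\WW}{\mathfrak W}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\flux}{\widetilde{\gamma_+ f}}
\newcommand{\mass}[1]{\la\!\la #1\ra\!\ra}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}[section]
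\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[Kinetic Fokker-Planck equation in a Lipschitz domain]
{The Kinetic Fokker-Planck equation in a Lipschitz domain:\\
Sharp ultracontractivity and return to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Kinetic Fokker-Planck semigroup with Maxwell reflection is
ultracontractive in every bounded Lipschitz domain of $\R^d$, $d\ge2$, for every
measurable accommodation coefficient, and we find the optimal singularity
$t^{-\nu}$ of its norm from $L^1$ to $L^\infty$. With the same Gaussian weight on
both sides, $\nu=3d-1$ for Lipschitz domains, $\nu=2d+1/2$ for $C^{1,1}$ domains,
and $\nu=2d$ if the accommodation coefficient is bounded below. With a loss of
weight, the first two exponents become $(5d-1)/2$ and $2d$, and the exponent $2d$
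holds in all $C^{1,\alpha}$ domains exactly when $\alpha\ge1/2$. Exponential
return to equilibrium in Lipschitz domains follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the Kinetic Fokker-Planck (KFP) equation
\begin{equation}\label{eq:KFP}
\partial_tf+v\cdot\nabla_xf=\Delta_vf+\Div_v(vf)
\quad\text{in}\quad \UU:=(0,T)\times\OO,\qquad \OO:=\Omega\times\R^d,
\end{equation}
together with the Maxwell boundary condition
\begin{equation}\label{eq:BC}
\gamma_-f=\RRR\gamma_+f:=(1-\iota)\,\SSS\gamma_+f+\iota\,\MMM\,\flux
\quad\text{on}\quad\Gamma_-
\end{equation}
and the initial condition
\begin{equation}\label{eq:IC}
f(0,\cdot)=f_0\quad\text{in}\quad\OO .
\end{equation}
Throughout, $d\ge2$ and $\Omega\subset\R^d$ is a bounded connected Lipschitz
domain, that is, locally the subgraph of a Lipschitz function. The accommodation
coefficient $\iota:\partial\Omega\to[0,1]$ is only assumed to be measurable. The
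outward unit normal $n=n_x$ exists almost everywhere for the surface measure
$d\sigma$. We put $\Sigma:=\partial\Omega\times\R^d$,
$\Sigma_\pm:=\{(x,v)\in\Sigma;\ \pm n_x\cdot v>0\}$,
$\Gamma:=(0,T)\times\Sigma$ and $\Gamma_\pm:=(0,T)\times\Sigma_\pm$, and
$\gamma_\pm f$ is the restriction to $\Gamma_\pm$ of the trace $\gamma f$.
In \eqref{eq:BC},
\[
\SSS g(x,v):=g(x,\VV_xv),\qquad \VV_xv:=v-2(n_x\cdot v)n_x,\qquad
\widetilde g(x):=\int_{\R^d}g(x,v)(n_x\cdot v)_+\,dv,
\]
and $\MMM:=\sqrt{2\pi}\,\mu$ with $\mu(v):=(2\pi)^{-d/2}e^{-|v|^2/2}$, so that
$\widetilde\MMM=1$. In Section~\ref{sec:growth} we associate with this problem a
positive semigroup $S(t)$ on $L^1(\OO)$, which preserves the mass
$\mass f:=\int_\OO f$ and the equilibrium $f_\infty:=\mu/|\Omega|$. We use the
norms $\|f\|_{L^p_\omega}:=\|f\omega\|_{L^p(\OO)}$ for weights in the class
\[
\WW:=\bigl\{\omega=c\,\la v\ra^le^{\zeta|v|^2};\ c>0,\ l\in\R,\ 0<\zeta<1/2\bigr\},
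\qquad \la v\ra:=(1+|v|^2)^{1/2}.
\]

We have two goals.

\smallskip
(1) We show that $S(t)$ is ultracontractive with no further assumption on
$\Omega$ or $\iota$.

\smallskip
(2) We determine how fast its norm from $L^1$ to $L^\infty$ blows up as $t\to0$,
in terms of the regularity of the wall and of the loss of weight that is allowed.

\begin{theo}\label{th:ultra}
Let $(\nu_0,k_0)$ be given by any one of the following cases:
\begin{itemize}
\item[(i)] $\Omega$ is Lipschitz, and $(\nu_0,k_0):=\bigl(\frac{5d-1}2,\,d-1\bigr)$;
\item[(ii)] $\Omega$ is $C^{1,1}$, and $(\nu_0,k_0):=(2d,\,1)$;
\item[(iii)] $\Omega$ is Lipschitz, $\iota\ge\iota_0>0$, and $(\nu_0,k_0):=(2d,\,0)$;
\item[(iv)] $\Omega$ is $C^{1,\alpha}$ with $\frac14\le\alpha<1$, and
$(\nu_0,k_0):=\bigl(2d+(\frac12-\alpha)_+,\,3d\bigr)$.
\end{itemize}
Let $\omega\in\WW$ and $k\ge0$, and set
\begin{equation}\label{eq:nu}
\nu:=\nu_0+\tfrac12(k_0-k)_+ .
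\end{equation}
There is a constant $C$ such that, for $1\le p\le q\le\infty$ and
$\vartheta:=1/p-1/q$,
\begin{equation}\label{eq:ultra}
\|\la v\ra^{-k\vartheta}S(t)f_0\|_{L^q_\omega}\le C\,t^{-\nu\vartheta}\,
\|f_0\|_{L^p_\omega},\qquad\forall\,t\in(0,1],\ \forall\,f_0\in L^p_\omega .
\end{equation}
The constant does not depend on $\iota$, except through $\iota_0$ in
case~{\rm(iii)}.
\end{theo}

In the whole space, Kolmogorov's kernel \cite{Kol} gives the exponent $2d$; see
\cite{HLW} for a proof by a kinetic Nash inequality and for the absorbing
half-space. For the Maxwell condition, ultracontractivity was established by
Carrapatoso and Mischler \cite[Theorem~1.1]{CM}. They assume $d\ge3$, a
$C^{1,1}$ domain and a Lipschitz coefficient $\iota$, and they obtain an estimate
from $L^p_\omega$ to $L^q_{\omega'}$ for certain weights
$\omega=e^{\zeta|v|^2}$, $\omega'=e^{\zeta'|v|^2}$ with $\zeta'<\zeta$ and for
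some $\nu>0$. Carrapatoso, Gabriel, Medina and Mischler \cite[Theorem~1.3]{CGMM}
removed the loss of weight and the restrictions on $d$ and $\iota$, still in
$C^{1,1}$ domains and without identifying the exponent. Boundedness and
regularity up to the boundary were proved for specular or diffuse reflection in
\cite{DGY,Zhu,RW}, and by Kim and Weidner \cite{KW} for a constant
$\iota\in(0,1)$ in $C^{2,\eps}$ domains. To our knowledge, neither
ultracontractivity in Lipschitz domains nor the optimal exponent in smooth domains
was known for \eqref{eq:KFP}--\eqref{eq:BC}. On the other hand, \cite{CGMM} allows
more general drifts, wall temperatures and weights, and \cite{Zhu,KW} allow rough
diffusion matrices. We do not consider those extensions.

\medskip
Our second result shows that the exponents above cannot be lowered.

\begin{theo}\label{th:sharp}
Let $\omega\in\WW$ and $k\ge0$, and let $\NN(t)$ be the norm of $S(t)$ from
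$L^1_\omega$ to $L^\infty_{\omega'}$, with $\omega':=\la v\ra^{-k}\omega$.
\begin{itemize}
\item[(a)] For every $\Omega$ and $\iota$, we have
$\liminf_{t\to0}t^{2d}\NN(t)>0$.
\item[(b)] For the unit ball and $\iota\equiv0$, we have
$\liminf_{t\to0}t^{2d+\frac12(1-k)_+}\NN(t)>0$.
\item[(c)] There is a Lipschitz domain in which, for $\iota\equiv0$,
\[
\limsup_{t\to0}\ t^{\frac{5d-1}2+\frac12(d-1-k)_+}\NN(t)>0.
\]
\item[(d)] For each $\alpha\in(0,\frac12)$ there is a $C^{1,\alpha}$ domain in
which, for $\iota\equiv0$,
\[
\limsup_{t\to0}\ t^{2d+\frac12-\alpha}\NN(t)>0.
\]
\end{itemize}
If the terms containing $k$ are deleted from the exponents, these bounds hold for
arbitrary $\omega,\omega'\in\WW$.
\end{theo}

Thus \eqref{eq:nu} is optimal for every $k\ge0$ in the classes (i), (ii) and
(iii), and $\nu_0$ is optimal in the class (iv). For the weights
$\omega=e^{\zeta|v|^2}$ and $\omega'=e^{\zeta'|v|^2}$, with any
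$0<\zeta'\le\zeta<1/2$, the best exponents are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
 & $\zeta'<\zeta$ & $\zeta'=\zeta$\\ \hline
Lipschitz domains, any $\iota$ & $(5d-1)/2$ & $3d-1$\\
$C^{1,1}$ (or $C^\infty$) domains, any $\iota$ & $2d$ & $2d+1/2$\\
Lipschitz domains, $\inf\iota>0$ & $2d$ & $2d$
\end{tabular}
\end{center}
In particular, without loss of weight the whole space rate fails even in a ball.
The cause is that fast particles gliding along a curved specular wall stay in a
layer thinner than the usual length $t^{3/2}$. We do not determine the optimal
exponent for $C^{1,\alpha}$ domains with $0<\alpha<1/4$, to which case (i)
applies, nor the best $k_0$ in case (iv).

The threshold $C^{1,1/2}$ was found earlier by Niebel and Valentini \cite{NV} for a
different question, the natural trace inequality in the kinetic energy space. Their
counterexamples are also concentrated near grazing trajectories. They are test
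functions, while Theorem~\ref{th:sharp} concerns solutions.

\medskip
Finally, we turn to large times.

\begin{theo}\label{th:long}
There is $\lambda>0$, depending only on $\Omega$, such that in the setting of
Theorem~\ref{th:ultra}
\[
\bigl\|\la v\ra^{-k\vartheta}\bigl(S(t)f_0-\mass{f_0}f_\infty\bigr)\bigr\|_{L^q_\omega}
\le C\,\frac{e^{-\lambda t}}{t^{\nu\vartheta}}\,
\bigl\|f_0-\mass{f_0}f_\infty\bigr\|_{L^p_\omega},\qquad\forall\,t>0 .
\]
\end{theo}

For Gaussian weights, this extends \cite[Theorem~1.3]{CM} to Lipschitz domains and
measurable $\iota$. The hypocoercivity method of \cite{BCMT,CM} needs $H^2$
regularity for the Neumann problem, which may fail here. We use instead the
space-time approach of \cite{AAMN}, see also \cite{DHHM}, and claim no novelty for
that $L^2$ argument.

\medskip
The paper is organized as follows. Section~\ref{sec:growth} contains the
construction of the semigroup, its weighted estimates, and a bound on
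$\partial_tf$ which comes from the invariance of specular reflection under
dilations of the velocity.

Theorem~\ref{th:ultra} is proved in Section~\ref{sec:ultra}. As in \cite{CM}, we
follow Nash \cite{Nash} and combine a gain of integrability with duality. The gain
is obtained differently. We extend the energy density $(f\omega)^2$ by zero outside
$\Omega$, view the specular reflection as a force which is a finite measure, and
work in $L^1$. (Extension by zero with a boundary source is used in \cite{KW}, for
the solution itself, in a half-space and in an $L^2$ setting.) This force can
compress the solution in space. The sharp exponents come from limiting the number of
compressed directions, to $d-1$ for a Lipschitz wall and to one for a smoother
wall. Theorems~\ref{th:sharp} and~\ref{th:long} are proved in
Sections~\ref{sec:sharp} and~\ref{sec:long}.

\section{Well-posedness and weighted $L^p$ estimates}\label{sec:growth}

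We write
\[
\TT:=\partial_t+v\cdot\nabla_x,\qquad \CCC f:=\Delta_vf+\Div_v(vf),\qquad
\CCC^*:=\Delta_v-v\cdot\nabla_v,\qquad d\xi:=|n\cdot v|\,dv\,d\sigma\,dt .
\]
Since $\Omega$ is Lipschitz, there are a finite open cover $(U_i)$ of
$\overline\Omega$, unit vectors $e_i$ and $c_0>0$ such that
\begin{equation}\label{eq:cone}
n\cdot e_i\le-2c_0\ \text{ a.e. on }\partial\Omega\cap U_i,\qquad
x+\eps B(e_i,c_0)\subset\Omega\ \text{ for }x\in\overline\Omega\cap U_i,\ 0<\eps<c_0 .
\end{equation}
We fix $0\le\theta_i\in C_c^\infty(U_i)$ with $\sum\theta_i=1$ near
$\overline\Omega$, and probability densities $\psi_i\in C_c^\infty(B(e_i,c_0))$.
The smooth field $N:=-\sum\theta_ie_i$ satisfies $N\cdot n\ge2c_0$ a.e.\ on
$\partial\Omega$.

\subsection{Traces and construction of the semigroup}

The natural trace inequality fails in the Gaussian energy space, even in smooth
bounded domains \cite{NV}. We avoid this difficulty by working with bounded
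functions, in the spirit of the renormalized traces of \cite{Mis}. Let
$H^{-1}(\mu)$ be the dual of $H^1(\R^d;\mu\,dv)$ with pivot $L^2(\mu)$, and let
\[
\XX:=\bigl\{h\in L^\infty(\UU);\ h\in L^2_{t,x}H^1(\mu),\
\TT h\in L^2_{t,x}H^{-1}(\mu)\bigr\}.
\]
The duality between the last two spaces is denoted by $\la\cdot,\cdot\ra$.

\begin{lem}\label{lem:trace}
Every $h\in\XX$ belongs to $C([0,T];L^2(\OO;\mu))$ and has a unique trace
$\gamma h\in L^\infty(\Gamma)$ such that
\begin{equation}\label{eq:green}
\Bigl[\int_\OO\beta(h)\phi\mu\Bigr]_0^T+\int_\Gamma\beta(\gamma h)\phi\mu\,n\cdot v
=\la\TT h,\beta'(h)\phi\ra+\int_\UU\beta(h)\,\TT\phi\,\mu
\end{equation}
for all $\beta\in C^2(\R)$ and $\phi\in C^1_b([0,T]\times\R^{2d})$. The same formula
holds on subintervals. If $|h|\le w(v)$ a.e.\ for some function $w$, then
$|\gamma h|\le w(v)$ a.e.
\end{lem}

\begin{proof}
By \eqref{eq:cone} we may define, for $x\in\overline\Omega$,
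\[
h_\eps(t,x,v):=\sum_i\theta_i(x)\int h(t,x+\eps z,v)\psi_i(z)\,dz .
\]
Translations in $x$ commute with $\TT$ and $\nabla_v$, and
$\sum_i\nabla\theta_i=0$. Hence $h_\eps\to h$ in $L^2_{t,x}H^1(\mu)$ and
$\TT h_\eps\to\TT h$ in $L^2_{t,x}H^{-1}(\mu)$. Moreover
$|h_\eps|\le\|h\|_\infty$, and $h_\eps$ is a smooth function of
$x\in\overline\Omega$ with values in $L^2_tH^1(\mu)\cap H^1_tH^{-1}(\mu)$. So it
satisfies \eqref{eq:green}, by the usual chain rule in time and the divergence
theorem. The same is true of $g:=h_\eps-h_{\eps'}$, and we deduce that
$\int_\Gamma g^2\phi\mu\,n\cdot v\to0$ as $\eps,\eps'\to0$, for each fixed $\phi$.
Therefore
\[
\limsup_{\eps,\eps'\to0}\int_\Gamma g^2\mu\,d\xi\le
4\|h\|_\infty^2\int_\Gamma|\phi-\operatorname{sign}(n\cdot v)|\,\mu\,d\xi .
\]
The measure $\mu\,d\xi$ is finite, so the right-hand side can be made arbitrarily
small by the choice of $\phi$. Thus $h_\eps|_\Gamma$ converges in $L^2(\mu\,d\xi)$,
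and we call the limit $\gamma h$. Formula \eqref{eq:green} for $g$ on subintervals,
with $\beta(s)=s^2$ and $\phi=1$, then shows that $(h_\eps)$ is Cauchy in
$C([0,T];L^2(\OO;\mu))$. We may now pass to the limit in \eqref{eq:green}. The trace
is determined by \eqref{eq:green} with $\beta(s)=s$ and compactly supported $\phi$.
Finally, $|h|\le w(v)$ implies $|h_\eps|\le w(v)$.
\end{proof}

We call $f$ a \emph{bounded solution} if, for all $T$, we have $h:=f/\mu\in\XX$,
equation \eqref{eq:KFP} holds in the sense of distributions, and
$\gamma f:=\mu\gamma h$ satisfies \eqref{eq:BC}. In terms of $h$, this means
\[
\la\TT h,\phi\ra=-\int_\UU\nabla_vh\cdot\nabla_v\phi\,\mu,\qquad
\gamma_-h=\RRR_\mu\gamma_+h,\qquad\text{where }\RRR_\mu g:=\mu^{-1}\RRR(\mu g).
\]
For convex $\beta$, Jensen's inequality gives the Darroz\`es-Guiraud inequality
\begin{equation}\label{eq:DG}
\int_{\Sigma_-}\beta(\RRR_\mu g)\,\mu|n\cdot v|\le\int_{\Sigma_+}\beta(g)\,\mu|n\cdot v| .
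\end{equation}

\begin{prop}\label{prop:wp}
If $h_0:=f_0/\mu\in L^\infty(\OO)$, there is a unique bounded solution $f=\mu h$ with
initial datum $f_0$. For every convex $\beta\in C^2(\R)$ it satisfies
\begin{equation}\label{eq:entropy}
\int_\OO\beta(h(T))\mu+\int_\UU\beta''(h)|\nabla_vh|^2\mu\le\int_\OO\beta(h_0)\mu .
\end{equation}
\end{prop}

\begin{proof}
Inequality \eqref{eq:entropy} follows from \eqref{eq:green} and \eqref{eq:DG}, and it
implies uniqueness. For existence we use a vanishing viscosity method, as does
\cite{Zhu}. On $H^1(\OO;\mu)$, consider the form
\[
a_\eps(h,\phi):=\int_\OO\bigl(\phi\,v\cdot\nabla_xh+\nabla_vh\cdot\nabla_v\phi
+\eps\nabla_xh\cdot\nabla_x\phi\bigr)\mu
+\int_{\Sigma_-}(h-\RRR_\mu h)\phi\,\mu|n\cdot v| .
\]
It is continuous, because of \eqref{eq:DG}, the Gaussian inequality
$\||v|h\|_{L^2(\mu)}\lesssim\|h\|_{H^1(\mu)}$, and the trace inequality
$\int_{\partial\Omega}h^2\lesssim\int_\Omega(h^2+|h||\nabla_xh|)$ integrated against
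$|v|\mu\,dv$. If $\beta$ is convex and $\beta'$ is Lipschitz, then
$(h-\RRR_\mu h)\beta'(h)\ge\beta(h)-\beta(\RRR_\mu h)$, so \eqref{eq:DG} gives
\[
a_\eps(h,\beta'(h))\ge\int_\OO\beta''(h)\bigl(|\nabla_vh|^2+\eps|\nabla_xh|^2\bigr)\mu .
\]
In particular $a_\eps$ is coercive up to an $L^2$ term. By Lions' theorem for such
forms \cite[Chapter~3]{LM}, the problem $\partial_th+a_\eps(h,\cdot)=0$, $h(0)=h_0$,
has a solution $h^\eps\in L^2(0,T;H^1(\OO;\mu))$. The choices $\beta(s)=s^2$ and
$\beta(s)=(|s|-\|h_0\|_\infty)_+^2$ show that $\nabla_vh^\eps$ and
$\sqrt\eps\,\nabla_xh^\eps$ are bounded in $L^2(\UU;\mu)$ and that
$|h^\eps|\le\|h_0\|_\infty$.

Along a subsequence, $h^\eps\rightharpoonup h$ and
$h^\eps|_{\Gamma_+}\rightharpoonup g$ weakly-$*$ in $L^\infty$. For
$\phi\in C^1_c([0,T)\times\R^{2d})$ we obtain
\[
\int_\UU(-h\,\TT\phi+\nabla_vh\cdot\nabla_v\phi)\mu+\int_{\Gamma_+}g\phi\mu\,d\xi
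-\int_{\Gamma_-}(\RRR_\mu g)\phi\mu\,d\xi=\int_\OO h_0\phi(0)\mu .
\]
Hence $h\in\XX$ solves the equation. Comparison with \eqref{eq:green} gives
$h(0)=h_0$, $\gamma_+h=g$ and $\gamma_-h=\RRR_\mu g$.
\end{proof}

By \eqref{eq:entropy}, the map $S(t):f_0\mapsto f(t)$ preserves mass and positivity
and contracts the $L^1$ norm. It extends by density to $L^1(\OO)$, which contains
$L^p_\omega$ for all $\omega\in\WW$. By truncation of $f_0$ and Fatou's lemma, it is
enough to prove bounds on $S(t)$ for bounded solutions. These satisfy
\begin{equation}\label{eq:weak}
\Bigl[\int_\OO f\phi\Bigr]_0^T+\int_\Gamma\gamma f\,\phi\,n\cdot v
=\int_\UU f\,(\TT+\CCC^*)\phi
\end{equation}
for $\phi\in C^2_c([0,T]\times\R^{2d})$. Since $|f|\lesssim\mu$, we may also take any
$\phi$ whose derivatives of order at most two are $O(e^{\zeta|v|^2})$ for some
$\zeta<1/2$.

We next record a duality formula. Let $g$ be a bounded solution and let
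$\phi(t,x,v):=g(T-t,x,-v)/\mu(v)$. Then $\phi\in\XX$, $(\TT+\CCC^*)\phi=0$, and
$\gamma_+\phi=\RRR^*\gamma_-\phi$, where $\RRR^*$ is the adjoint of $\RRR$ for
$d\xi$. Suppose that $w/\mu\in\XX$ and
\[
\TT w=\CCC w+\Div_vH,\qquad\gamma_-w=\RRR\gamma_+w+\iota b,\qquad
H\in L^2(\UU;\mu^{-1}).
\]
Polarizing \eqref{eq:green} with $\beta(s)=s^2$, we get
\begin{equation}\label{eq:duality}
\Bigl[\int_\OO w\phi\Bigr]_0^T=-\int_\UU H\cdot\nabla_v\phi
+\int_{\Gamma_-}\iota\,b\,\gamma\phi\,d\xi .
\end{equation}
The map $\omega\mapsto\omega^*:=(\mu\omega)^{-1}$ is an involution of $\WW$, and
\eqref{eq:duality} with $H=0$ and $b=0$ yields
\begin{equation}\label{eq:dualnorm}
\|S(t)\|_{L^p_{\omega_0}\to L^q_{\omega_1}}
=\|S(t)\|_{L^{q'}_{\omega_1^*}\to L^{p'}_{\omega_0^*}},
\qquad\omega_0,\omega_1\in\WW,\quad p,q\in[1,\infty].
\end{equation}

\subsection{Weighted estimates}

Let $f$ be a bounded solution, let $\omega\in\WW$, and set $u:=f\omega$, $F:=u^2$ and
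$a:=\nabla_v\log\omega$. We have
\begin{equation}\label{eq:varpi}
\varpi:=|a|^2-a\cdot v+\tfrac d2=-2\zeta(1-2\zeta)|v|^2+O(1),\qquad
\CCC^*\omega=(\varpi+O(1))\,\omega .
\end{equation}
For $\phi\in C^1_c([0,T]\times\R^{2d})$, formula \eqref{eq:green} with $\beta(s)=s^2$
and test function $\mu\omega^2\phi$ reads
\begin{equation}\label{eq:F}
\begin{aligned}
\Bigl[\int_\OO F\phi\Bigr]_0^T+\int_\Gamma\gamma F\,\phi\,n\cdot v
&=\int_\UU F\,\TT\phi-\int_\UU\bigl(\nabla_vF+(v-2a)F\bigr)\cdot\nabla_v\phi\\
&\quad+2\int_\UU\bigl(\varpi F-|\nabla_vu|^2\bigr)\phi .
\end{aligned}
\end{equation}

\begin{prop}\label{prop:growth}
Let $\omega\in\WW$ and $T>0$. There is $C=C(\Omega,\omega,T)$ such that
\begin{equation}\label{eq:growth}
\|S(t)\|_{L^p_\omega\to L^p_\omega}\le C,\qquad t\in[0,T],\quad p\in[1,\infty],
\end{equation}
and such that every bounded solution satisfies
\begin{equation}\label{eq:energy}
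\int_\UU\bigl(|\nabla_vu|^2+\la v\ra^2u^2\bigr)+\int_{\Gamma_+}\iota\,(\gamma u)^2d\xi
+\int_0^T\!\!\int_{\partial\Omega}\iota\,(\flux)^2\le C\|f_0\|^2_{L^2_\omega}.
\end{equation}
Moreover, for any $\omega_0,\omega_1\in\WW$ and $p\in\{1,\infty\}$, there is $T_0$ such
that $S(T_0)$ is bounded from $L^p_{\omega_0}$ to $L^p_{\omega_1}$, uniformly in
$\iota$.
\end{prop}

\begin{proof}
\emph{Step 1. The diffusive flux.} As in \cite{Mis,CM} we use a multiplier, but ours
does not involve the normal. Let $\Psi(x,v):=\sum_i\theta_i(x)\psi_i(v)\ge0$. By
\eqref{eq:cone}, we have $n\cdot v\le-c_0$ a.e.\ on $\Sigma\cap\{\Psi>0\}$. So $\Psi$
vanishes on $\Sigma_+$, and $\int\Psi\MMM(n\cdot v)_-\,dv\ge c>0$ a.e.\ on
$\partial\Omega$. For $f\ge0$ we have $\gamma_-f\ge\iota\MMM\flux$, and \eqref{eq:weak}
with the conservation of mass gives
\begin{equation}\label{eq:flux}
c\int_0^T\!\!\int_{\partial\Omega}\iota\,\flux\le\int_{\Gamma_-}\gamma f\,\Psi\,d\xi
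\le C(1+T)\|f_0\|_{L^1}.
\end{equation}

\emph{Step 2. Growth.} Let $f\ge0$ and take $\phi=\omega$ in \eqref{eq:weak}. Since
$\omega$ is radial,
\[
-\int_\Sigma\gamma f\,\omega\,n\cdot v
\le\Bigl(\int_{\R^d}\MMM\omega|v|\,dv\Bigr)\int_{\partial\Omega}\iota\,\flux .
\]
By \eqref{eq:varpi}, \eqref{eq:flux} and Gr\"onwall's lemma we obtain
\eqref{eq:growth} for $p=1$. The case $p=\infty$ follows from \eqref{eq:dualnorm}, and
the other cases by interpolation.

The same argument applies to $\phi=e^{\zeta(t)|v|^2}$ with
$\dot\zeta=2\zeta(1-2\zeta)$, because then $(\TT+\CCC^*)\phi=2d\zeta\phi$. As $\zeta(t)$
increases to $1/2$ from any initial value in $(0,1/2)$, this proves the last assertion
for $p=1$. For $p=\infty$ we use \eqref{eq:dualnorm} again.

\emph{Step 3. Energy.} By \eqref{eq:flux}, the map $f_0\mapsto\flux$ extends to a
bounded map from $L^1$ to $L^1(\iota\,d\sigma dt)$. By \eqref{eq:growth} and the last
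assertion of Lemma~\ref{lem:trace}, it is bounded from $L^\infty_\omega$ to
$L^\infty$. The Riesz-Thorin theorem gives the bound on the third term of
\eqref{eq:energy}. Next, by convexity,
\[
\gamma_-F\le(1-\iota)\SSS\gamma_+F+\iota\,(\MMM\omega\flux)^2 .
\]
In \eqref{eq:F} we take $\phi=\chi(|v|/R)$, with $\chi$ a smooth cutoff, integrate
$\nabla_vF\cdot\nabla_v\phi$ by parts, and let $R\to\infty$. This is allowed because $F$
and $\gamma F$ have Gaussian decay. We get
\[
2\int_\UU\bigl(|\nabla_vu|^2-\varpi F\bigr)+\int_{\Gamma_+}\iota\,\gamma F\,d\xi
\le\|f_0\|_{L^2_\omega}^2+C\int_0^T\!\!\int_{\partial\Omega}\iota\,(\flux)^2,
\]
and we conclude with \eqref{eq:varpi} and \eqref{eq:growth}.
\end{proof}

\subsection{Regularity in time}

Multiplying the velocity of a billiard particle by a constant changes its timing but
not its path, whatever the wall. We turn this into an estimate by comparing a
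solution with a rescaled copy of itself. This device is classical for homogeneous
evolution equations \cite{BC}. For smooth boundaries, related resolvent estimates are
due to Nier \cite{Nier}.

\begin{prop}\label{prop:time}
For $\omega\in\WW$, every bounded solution satisfies
\[
\|\la v\ra^{-1}(f(t+s)-f(t))\|_{L^2_\omega}\le C\,s\,t^{-3/2}\,\|f_0\|_{L^2_\omega},
\qquad0<s\le t\le4 .
\]
\end{prop}

\begin{proof}
Let $\|f_0\|_{L^2_\omega}=1$ and $\omega_1:=\omega/\la v\ra$. By \eqref{eq:energy}, the
norm of $(|\nabla_vf|+\la v\ra|f|)\omega$ in $L^2((0,8)\times\OO)$ is at most $C$. We
may thus choose $t_0\in(0,t/3)$ and $t_1\in(2t/3,t)$ with
$\|\nabla_vf(t_i)\|_{L^2_\omega}\le Ct^{-1/2}$ for $i=0,1$. Set
\[
\varsigma:=1+\frac s{t_1-t_0}\in\Bigl[1,1+\frac{3s}t\Bigr],\qquad
f^\varsigma(r,x,v):=f\Bigl(t_0+\frac{r-t_0}\varsigma,\,x,\,\varsigma v\Bigr),
\quad r\in[t_0,t_1+s].
\]
Dilations by a factor in $[1,4]$ are uniformly bounded on $L^2_\omega$,
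$L^2_{\omega_1}$, $L^2_{\mu^{-1/2}}$ and $L^\infty_{\mu^{-1}}$. Differentiating with
respect to the factor, we obtain
\begin{equation}\label{eq:dil}
\|f(t_i,x,\varsigma v)-f(t_i,x,v)\|_{L^2_{\omega_1}}\le C(\varsigma-1)t^{-1/2},
\qquad i=0,1 .
\end{equation}
We have $\TT f^\varsigma=\varsigma^{-3}\Delta_vf^\varsigma
+\varsigma^{-1}\Div_v(vf^\varsigma)$. Hence $f^\varsigma/\mu$ is of class $\XX$ on
$(t_0,t_1+s)$. The trace of $f^\varsigma$ is the rescaled trace of $f$, and its
outgoing flux is $\varsigma^{-d-1}\flux$, evaluated at the rescaled time. Therefore
$w:=f^\varsigma-f$ satisfies the assumptions of \eqref{eq:duality} on $(t_0,t_1+s)$,
with
\[
H=(\varsigma^{-3}-1)\nabla_vf^\varsigma+(\varsigma^{-1}-1)vf^\varsigma,\qquad
b=\bigl(\MMM(\varsigma v)-\varsigma^{-d-1}\MMM(v)\bigr)\flux .
\]
Since $|b|\le C(\varsigma-1)\la v\ra^2\MMM|\flux|$, estimate \eqref{eq:energy} gives
\[
\int|H|^2\omega_1^2+\int_{\Gamma_-}\iota\,b^2\omega_1^2\,d\xi\le C(\varsigma-1)^2 .
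\]
Let $g$ be a bounded solution with $\|g(0)\|_{L^2_{\omega_1^*}}\le1$, and let
$\phi(r,x,v):=g(t_1+s-r,x,-v)/\mu$. Proposition~\ref{prop:growth} for the weight
$\omega_1^*$ gives
\[
\int_\OO\phi(t_0)^2\omega_1^{-2}+\int|\nabla_v\phi|^2\omega_1^{-2}
+\int_{\Gamma_-}\iota\,(\gamma\phi)^2\omega_1^{-2}\,d\xi\le C .
\]
Taking the supremum over $g$ in \eqref{eq:duality}, we find
\[
\|w(t_1+s)\|_{L^2_{\omega_1}}\le C\|w(t_0)\|_{L^2_{\omega_1}}+C(\varsigma-1).
\]
Now $f^\varsigma(t_0)=f(t_0,x,\varsigma v)$ and
$f^\varsigma(t_1+s)=f(t_1,x,\varsigma v)$. So \eqref{eq:dil} yields
$\|f(t_1+s)-f(t_1)\|_{L^2_{\omega_1}}\le Cst^{-3/2}$. It remains to apply $S(t-t_1)$ and
\eqref{eq:growth}.
\end{proof}

\section{Ultracontractivity: Proof of Theorem~\ref{th:ultra}}\label{sec:ultra}

\subsection{Transfer of regularity in $L^1$}

For $\tau>0$ we write
$|\phi|_\tau:=\|\phi\|_\infty+\tau^{1/2}\|\nabla_v\phi\|_\infty$. The next lemma is an
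$L^1$ form of the transfer of regularity of \cite{Bou}. We prove it with the Kolmogorov
kernel, following the idea of \cite{PP}. What matters is the dependence on $\tau$ and
$K$, not the power of $\delta$.

\begin{lem}\label{lem:transfer}
Let $D\ge1$, $\tau>0$ and $K\ge1$. Let $0\le G\in L^1(\R\times\R^D\times\R^D)$ have
compact support and satisfy, for some $E\ge0$,
\begin{equation}\label{eq:hypG}
\|G\|_{L^1}+\tau^{1/2}\|\nabla_vG\|_{L^1}\le E,\qquad
\tau\Bigl|\int G\,\TT\phi\Bigr|\le KE\,|\phi|_\tau
\end{equation}
for all $\phi\in C^1$ with $|\phi|_\tau<\infty$. If $\delta\in(0,1]$,
$|y|\le\delta\tau^{3/2}/K$, $|w|\le\delta\tau^{1/2}$ and $|s|\le\delta\tau/K$, then
\begin{equation}\label{eq:transl}
\|G(t,x+y,v+w)-G\|_{L^1}+\|G(t+s,x+sv,v)-G\|_{L^1}\le C_D\,\delta^{1/4}E .
\end{equation}
If moreover $\|G\|_{L^\infty_tL^1_{x,v}}\le A$, then
\begin{equation}\label{eq:iso}
\int\bigl(G-C_DA(\delta\tau)^{-2D}K^D\bigr)_+\le C_D\,\delta^{1/4}E .
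\end{equation}
\end{lem}

\begin{proof}
To prove \eqref{eq:transl}, we replace $G$ by $G(\tau t/K,\tau^{3/2}x/K,\tau^{1/2}v)$,
and so we may assume $\tau=K=1$. Translations in $v$ are controlled by $\nabla_vG$.

For translations in $x$, we use the Kolmogorov semigroup
$P_r=e^{r(v\cdot\nabla_x+\Delta_v)}$. It is given by
\[
P_r\psi(x,v)=\int\psi(x+rv+r^{3/2}x',v+r^{1/2}v')\,p(x',v')\,dx'dv',
\]
with $p$ a nondegenerate Gaussian density. Hence
$\|\nabla_x^i\nabla_v^jP_r\psi\|_\infty\le Cr^{-(3i+j)/2}\|\psi\|_\infty$ for
$i,j\in\{0,1\}$. Let $\psi\in C_c^\infty(\R^{1+2D})$ with $|\psi|\le1$, and set
\[
\psi_y:=\psi(t,x-y,v)-\psi,\qquad\phi(t):=\int_0^\infty e^{-r}P_r\psi_y(t+r)\,dr .
\]
Then $\phi$ is smooth and $(1-\TT-\Delta_v)\phi=\psi_y$. Since $P_r$ commutes with
translations in $x$,
\[
|\phi|_1\le C\int_0^\infty e^{-r}(1+r^{-1/2})\min(1,|y|r^{-3/2})\,dr\le C|y|^{1/3},
\qquad|y|\le1 .
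\]
It follows that
\[
\int G\psi_y=\int\bigl(G\phi-G\,\TT\phi+\nabla_vG\cdot\nabla_v\phi\bigr)\le CE|y|^{1/3},
\]
that is, $\|G(t,x+y,v)-G\|_{L^1}\le CE|y|^{1/3}$.

Now let $G_\eps:=G*_{x,v}\rho_\eps$, with $\rho_\eps$ a standard mollifier on $\R^{2D}$
and $\eps\le1$. We have just seen that $\|G-G_\eps\|_{L^1}\le CE\eps^{1/3}$. Moreover
\[
\TT G_\eps=(\TT G)*\rho_\eps+G*(v\cdot\nabla_x\rho_\eps)
\]
is a measure of mass at most $CE/\eps$, by \eqref{eq:hypG}. The second term in
\eqref{eq:transl} is therefore at most $CE(\eps^{1/3}+\delta/\eps)$, and we take
$\eps=\delta^{3/4}$.

Finally, for general $\tau$ and $K$, let $QG$ be the average of $G(t,x+y,v+w)$ over the
values of $y$ and $w$ allowed in the statement. Then
$\|G-QG\|_{L^1}\le C\delta^{1/4}E$ and $QG\le CA(\delta\tau)^{-2D}K^D$, which gives
\eqref{eq:iso}.
\end{proof}

\subsection{A non-concentration estimate up to the boundary}

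\begin{prop}\label{prop:key}
Let $\omega,k,\nu$ be as in Theorem~\ref{th:ultra}. For each $\eps>0$ there is $M$ such
that, for every $\tau\in(0,1]$ and every bounded solution with
$\|f_0\|_{L^2_\omega}=1$, the function $F=(f\omega)^2$ satisfies
\[
\int_{2\tau}^{3\tau}\!\!\int_\OO\bigl(F-M\tau^{-\nu}\la v\ra^k\bigr)_+\le\eps\tau .
\]
\end{prop}

\begin{proof}
We extend $u=f\omega$ and $F=u^2$ by zero for $x\notin\Omega$. By \eqref{eq:growth},
$\|F(t)\|_{L^1}\le C$ for $t\le4$. No constant below depends on $\tau$ or on $f$.

\smallskip
\emph{Step 1. The equation on $F$.} On the time interval $(\tau,4\tau)$, we define the
measure
\[
m:=\Bigl(\frac{u^2}\tau+\la v\ra^2u^2+|\nabla_vu|^2
+\frac{\tau^2|\partial_tu|^2}{\la v\ra^2}\Bigr)dt\,dx\,dv
+\mathbf 1_{\Gamma_+}\,\iota\,\bigl(\gamma F+(\MMM\omega\flux)^2\bigr)d\xi .
\]
Its total mass is at most $C$, by \eqref{eq:energy} and Proposition~\ref{prop:time}.
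The boundary condition gives
\[
|\gamma_-F-\SSS\gamma_+F|\le4\iota\,\bigl(\SSS\gamma_+F+(\MMM\omega\flux)^2\bigr),
\]
and we have
\[
\int_\Gamma\gamma F\,\phi\,n\cdot v=\int_{\Gamma_+}\gamma F\,(\phi-\SSS\phi)\,d\xi
-\int_{\Gamma_-}(\gamma_-F-\SSS\gamma_+F)\,\phi\,d\xi .
\]
Furthermore,
$|\nabla_vF|+\la v\ra F\le C\tau^{1/2}(\tau^{-1}u^2+\la v\ra^2u^2+|\nabla_vu|^2)$.
We insert these facts in \eqref{eq:F}. If
$\phi\in C^1_c((\tau,4\tau)\times\R^{2d})$ is supported in a set $Z$ which is invariant
under orthogonal transformations of $v$, we obtain
\begin{equation}\label{eq:master}
\Bigl|\int F\,\TT\phi-\int_{\Gamma_+}\gamma F\,(\phi-\SSS\phi)\,d\xi\Bigr|
\le C\,m(Z)\,|\phi|_\tau .
\end{equation}

\smallskip
\emph{Step 2. Localization.} By \eqref{eq:energy}, we can fix $R=R(\eps)\ge1$ such that
\begin{equation}\label{eq:tail}
\int_{2\tau}^{3\tau}\!\!\int_\OO F\,\mathbf 1_{|v|>R\tau^{-1/2}/2}
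\le C\tau R^{-2}\le\frac{\eps\tau}2 .
\end{equation}
From now on, constants may depend on $R$.

Let $(\chi_V)$, $V\in\{2^j\tau^{1/2};\ j\ge0\}$, be a smooth radial partition of unity of
$\R^d_v$ with $|\nabla\chi_V|\le C/V$. We require that $|v|\le2V$ on $\supp\chi_V$, and
also that $|v|\ge V/2$ there unless $V=\tau^{1/2}$. We only keep the values
$V\le R\tau^{-1/2}$. For each of them we set
\[
\ell:=\tau V\le R,
\]
and we take a smooth partition of unity $(\theta_{V,z})_{z\in\ell\mathbb Z^d}$ of
$\R^d_x$ with $\supp\theta_{V,z}\subset B(z,C\ell)$ and
$|\nabla\theta_{V,z}|\le C/\ell$. Let $\varphi\in C_c^\infty((1,4))$ satisfy
$\mathbf 1_{[2,3]}\le\varphi\le1$. The cutoffs
\[
\kappa:=\varphi(t/\tau)\,\theta_{V,z}(x)\,\chi_V(v)
\]
satisfy $|\kappa|_\tau+\tau\|\TT\kappa\|_\infty+\tau\|\partial_t\kappa\|_\infty\le C$, and
each point lies in at most $N_0=N_0(d)$ of their supports. So the numbers
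$m_\kappa:=m(\supp\kappa)$ satisfy $\sum_\kappa m_\kappa\le C$.

We fix one cutoff $\kappa$ and put $G:=\kappa F$. In Steps 3 to 6 we prove that
\begin{equation}\label{eq:claim}
\int\bigl(G-C\delta^{-2d}\tau^{-\nu_0}\la V\ra^{k_0}\bigr)_+
\le C\delta^{1/4}\tau\,m_\kappa,\qquad\forall\,\delta\in(0,1].
\end{equation}
Let $\alpha:=0$ in case (i) and $\alpha:=1$ in case (ii). We define
\[
K:=1+V\ell^\alpha\tau^{-1/2}\ \text{ in cases (i), (ii), (iv)},\qquad
K:=1\ \text{ in case (iii)},\qquad\eta:=K\tau^{1/2}.
\]

\smallskip
\emph{Step 3. A trace estimate.} We show that
\begin{equation}\label{eq:tr}
\int_{\Gamma_+}\kappa\,\gamma F\,\min\Bigl(1,\frac{n\cdot v}\eta\Bigr)d\xi\le C\,m_\kappa .
\end{equation}
Weights of this type are standard in kinetic trace theory, see \cite{Sil,NV}. In case
(iii), the estimate follows from the definition of $m$.

In the other cases, there is a bounded smooth vector field $e(x)$ with
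$|\nabla e|\le C\ell^{\alpha-1}$ such that
\[
e\cdot n\ge c>0,\qquad|e-n|\le C\ell^\alpha
\qquad\text{a.e. on }\partial\Omega\cap\supp\theta_{V,z}.
\]
Indeed, if $\alpha>0$ and $\ell$ is smaller than a constant depending on $\Omega$, we take
for $e$ the value of $n$ at one point of this set. Otherwise we take $e=N$ and use
$\ell\le R$.

Let $\phi:=\kappa\arctan(v\cdot e/\eta)$. Since $\eta\ge\tau^{1/2}$ and
$V^2\ell^{\alpha-1}/\eta\le V/\ell=1/\tau$, we have
$|\phi|_\tau+\tau\|\TT\phi\|_\infty\le C$. Hence \eqref{eq:master} gives
\[
\int_{\Gamma_+}\gamma F\,(\phi-\SSS\phi)\,d\xi\le Cm_\kappa .
\]
On $\Gamma_+\cap\supp\kappa$ we write $v\cdot e=b_0+b_1$ and $\VV_xv\cdot e=b_0-b_1$, where
\[
b_1:=(n\cdot v)(n\cdot e)\ge c\,n\cdot v,\qquad
b_0:=\bigl(v-(n\cdot v)n\bigr)\cdot(e-n),\qquad|b_0|\le CV\ell^\alpha\le C\eta .
\]
Then \eqref{eq:tr} follows from
\[
\phi-\SSS\phi=\kappa\int_{(b_0-b_1)/\eta}^{(b_0+b_1)/\eta}\frac{ds}{1+s^2}
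\ge c\,\kappa\min\Bigl(1,\frac{n\cdot v}\eta\Bigr).
\]

\smallskip
\emph{Step 4. The hypotheses of Lemma~\ref{lem:transfer}, and case (iii).} For
$\phi\in C^1$, we apply \eqref{eq:master} to $\kappa\phi$ and find
\begin{equation}\label{eq:TG}
\Bigl|\int G\,\TT\phi\Bigr|\le Cm_\kappa|\phi|_\tau
+\int_{\Gamma_+}\kappa\,\gamma F\,|\phi-\SSS\phi|\,d\xi .
\end{equation}
On $\Gamma_+$ we have
\[
|\phi-\SSS\phi|\le2|\phi|_\tau\min\Bigl(1,\frac{n\cdot v}{\tau^{1/2}}\Bigr)
\le2K|\phi|_\tau\min\Bigl(1,\frac{n\cdot v}\eta\Bigr).
\]
By \eqref{eq:tr} and the definition of $m$, the function $G$ therefore satisfies
\eqref{eq:hypG} with $D=d$ and $E=C\tau m_\kappa$. When $K\le2$, \eqref{eq:iso} gives
\eqref{eq:claim}. This settles case (iii), and also case (i) for $V=\tau^{1/2}$.

\smallskip
\emph{Step 5. Case (i): no compression along the velocity.} Let $V\ge2\tau^{1/2}$. Then
$V\tau^{-1/2}\le K\le2V\tau^{-1/2}$. Set
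\[
s_*:=\frac{\delta\tau^{3/2}}{2\la V\ra}\le\frac{\delta\tau}K,\qquad
r:=\frac{\delta\tau^{3/2}}K .
\]
Since
$|\partial_tF|\le\la v\ra\tau^{-1/2}(\tau^{-1}u^2+\tau^2\la v\ra^{-2}|\partial_tu|^2)$,
we have $s_*\|\partial_tG\|_{L^1}\le C\delta\tau m_\kappa$. Together with
\eqref{eq:transl}, this gives
\[
\|G(t,x+sv,v)-G\|_{L^1}\le C\delta^{1/4}\tau m_\kappa,\qquad0\le s\le s_* .
\]
Let $QG$ be the average of $G(t,x+y,v+w)$ over $|y|\le r$ and $|w|\le\delta\tau^{1/2}$,
and let
\[
H(t,x,v):=\frac1{s_*}\int_0^{s_*}(QG)(t,x+sv,v)\,ds .
\]
The shear $x\mapsto x+sv$ preserves the $L^1$ norm, so
$\|G-H\|_{L^1}\le C\delta^{1/4}\tau m_\kappa$. A given point of $\R^d$ belongs to
$B(x+sv,r)$ only for $s$ in an interval of length at most $2r/|v|$. On the support of
$G$ we have $|v|\ge V/2$, and hence
\[
H\le C\,\frac r{s_*V}\,\frac1{r^d(\delta\tau^{1/2})^d}
\le C(\delta\tau)^{-2d}K^{d-1}\frac{\la V\ra}V
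\le C\delta^{-2d}\tau^{-\frac{5d-1}2}\la V\ra^{d-1},
\]
where the last inequality uses $d\ge2$. This proves \eqref{eq:claim} in case (i).

\smallskip
\emph{Step 6. Cases (ii) and (iv): the tangential marginal.} We choose orthonormal
coordinates $x=(x',x_d)$, $v=(v',v_d)$ in which $|n'|\le C\ell^\alpha$ on
$\partial\Omega\cap\supp\theta_{V,z}$, and we define
\[
\overline G(t,x',v'):=\int_{\R^2}G\,dx_d\,dv_d,\qquad K':=1+\ell^\alpha K .
\]
Reflection changes $v'$ by $-2(n\cdot v)n'$. So, for $\phi=\phi(t,x',v')$, we have on
$\Gamma_+\cap\supp\kappa$
\[
|\phi-\SSS\phi|\le C|\phi|_\tau\min\Bigl(1,\frac{\ell^\alpha\,n\cdot v}{\tau^{1/2}}\Bigr)
\le CK'|\phi|_\tau\min\Bigl(1,\frac{n\cdot v}\eta\Bigr).
\]
By \eqref{eq:TG} and \eqref{eq:tr}, the function $\overline G$ satisfies \eqref{eq:hypG}
with $D=d-1$, with $K'$ in place of $K$, and with $E=C\tau m_\kappa$. By \eqref{eq:iso},
\[
\int(\overline G-\Lambda)_+\le C\delta^{1/4}\tau m_\kappa,\qquad
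\Lambda:=C(\delta\tau)^{-2(d-1)}(K')^{d-1}.
\]
Let $Q_dG$ be the average of the translates of $G$ in the variables $(x_d,v_d)$ only, over
$|y_d|\le\delta\tau^{3/2}/K$ and $|w_d|\le\delta\tau^{1/2}$. Its marginal is $\overline G$.
Moreover $Q_dG\le(\delta\tau)^{-2}K\,\overline G$, and
$\|G-Q_dG\|_{L^1}\le C\delta^{1/4}\tau m_\kappa$ by \eqref{eq:transl}. The function
$H:=\min(1,\Lambda/\overline G)\,Q_dG$ thus satisfies
\[
H\le C(\delta\tau)^{-2d}K(K')^{d-1},\qquad
\|G-H\|_{L^1}\le\|G-Q_dG\|_{L^1}+\int(\overline G-\Lambda)_+
\le C\delta^{1/4}\tau m_\kappa .
\]
It remains to bound
\[
K=1+\tau^{\alpha-1/2}V^{1+\alpha},\qquad
K'=1+(\tau V)^\alpha+\tau^{2\alpha-1/2}V^{1+2\alpha}.
\]
If $\alpha=1$, the bound $V\le R\tau^{-1/2}$ gives $K\le1+RV$ and $K'\le1+R+R^3$. If
$1/4\le\alpha<1$, then $K\le2\tau^{-(1/2-\alpha)_+}\la V\ra^2$ and $K'\le3\la V\ra^3$. In
both cases \eqref{eq:claim} follows.

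\smallskip
\emph{Step 7. Summation.} Since $\la V\ra\le C\tau^{-1/2}$, on $\supp\kappa$ we have
\[
\tau^{-\nu_0}\la V\ra^{k_0}\le C\tau^{-\nu}\la V\ra^k\le C\tau^{-\nu}\la v\ra^k .
\]
On the set $Y:=\{2\tau<t<3\tau,\ |v|\le R\tau^{-1/2}/2\}$ we have $F=\sum_\kappa\kappa F$,
with at most $N_0$ nonzero terms at each point. Summing \eqref{eq:claim} gives
\[
\int_Y\bigl(F-CN_0\delta^{-2d}\tau^{-\nu}\la v\ra^k\bigr)_+
\le C\delta^{1/4}\tau\sum_\kappa m_\kappa\le C\delta^{1/4}\tau .
\]
We choose $\delta$ so that the right-hand side is at most $\eps\tau/2$, and we add
\eqref{eq:tail}.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{th:ultra}]
\emph{Step 1. From $L^1$ to $L^2$.} Let $f$ be a bounded solution, $u:=f\omega$ and
$I:=\|\la v\ra^{k/2}f_0\|_{L^1_\omega}$. For every $\Lambda\ge0$ we have
\[
u^2\le2(u^2-\Lambda)_++\sqrt{2\Lambda}\,|u| .
\]
Let $t\in(0,1]$. We apply Proposition~\ref{prop:key} with $\tau=t/6$ to the normalized
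solution issued from $f(t/2)$. Using \eqref{eq:growth} in $L^2_\omega$ and in
$L^1_{\la v\ra^{k/2}\omega}$, we obtain
\[
\|u(t)\|_{L^2}^2\le\frac C\tau\int_{t-\tau}^t\|u(r)\|^2_{L^2}\,dr
\le C_1\eps\,\|u(t/2)\|_{L^2}^2+C_\eps\,t^{-\nu/2}\,\|u(t/2)\|_{L^2}\,I,
\]
where $C_1$ does not depend on $\eps$. The finite quantity
$X:=\sup_{0<t\le1}t^{\nu/2}\|u(t)\|_{L^2}$ therefore satisfies
$X^2\le2^\nu C_1\eps X^2+2^{\nu/2}C_\eps XI$. Choosing $\eps$ small, we get $X\le CI$. Thus
\[
\|S(t)\|_{L^1_{\la v\ra^{k/2}\omega}\to L^2_\omega}\le Ct^{-\nu/2}
\qquad\text{for every }\omega\in\WW .
\]

\emph{Step 2. Duality and interpolation.} Step 1 for the weight $\omega^*$ and
\eqref{eq:dualnorm} give the same bound from $L^2_\omega$ to
$L^\infty_{\la v\ra^{-k/2}\omega}$. We apply both bounds with $\la v\ra^{-k/2}\omega$ in
place of $\omega$ and write $S(t)=S(t/2)S(t/2)$. This proves \eqref{eq:ultra} for
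$(p,q)=(1,\infty)$. If $\vartheta<1$, define $r\in[1,\infty]$ by $1/q=(1-\vartheta)/r$, so
that $1/p=\vartheta+(1-\vartheta)/r$. We obtain \eqref{eq:ultra} by Riesz-Thorin
interpolation with change of weights \cite{SW} between the case $(1,\infty)$ and
\eqref{eq:growth} in $L^r_\omega$.
\end{proof}

\section{Optimality: Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

We write $\GG:=\TT+\CCC^*$. In this section $\NN(t)$ is the norm of $S(t)$ from
$L^1_\omega$ to $L^\infty_{\omega'}$, for given $\omega,\omega'\in\WW$. All the lower
bounds come from the following confinement criterion.

\begin{lem}\label{lem:confine}
Let $\tau>0$, let $B\subset\R^d$ be an open ball, and let
$\Phi\in C^2([0,\tau]\times B\times\R^d)$ be nonnegative for
$x\in\overline\Omega\cap B$. Assume that
\begin{itemize}
\item the set $\EE:=\{(t,x,v);\ x\in\overline\Omega\cap B,\ \Phi\le1\}$ is compact, and it
contains a point where $t=0$ and $\Phi=0$;
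\item $\iota=0$ and $\SSS\Phi=\Phi$ for a.e.\ $x\in\partial\Omega\cap B$;
\item $\GG\Phi\le(2d+8)/\tau$ on $\EE$.
\end{itemize}
Let $c_d:=1/(48(2d+8))$, and let $\EE_t$ be the section of $\EE$ at time $t$. Then
\[
\NN(c_d\tau)\ge\frac{\inf_\EE\omega'}{16\,|\EE_{c_d\tau}|\,\sup_\EE\omega}.
\]
\end{lem}

\begin{proof}
Take a bounded $f_0\ge0$ of mass one which vanishes outside the nonempty open set
$\{x\in\Omega\cap B,\ \Phi(0,x,v)<1/2\}$. In \eqref{eq:weak} we use
$\phi:=(1-\Phi)_+^3$, extended by zero to $x\in\overline\Omega\setminus B$. The boundary
term vanishes, and $\GG\phi\ge-3(2d+8)/\tau$ because $s\mapsto(1-s)_+^3$ is convex and
nonincreasing. For $t=c_d\tau$ we get
\[
\int_{\EE_t}f(t)\ge\int_\OO f(t)\phi(t)\ge\frac18-3(2d+8)c_d=\frac1{16}.
\]
The left-hand side is at most $|\EE_t|\,\|f(t)\|_{L^\infty_{\omega'}}/\inf_\EE\omega'$, and
$\|f_0\|_{L^1_\omega}\le\sup_\EE\omega$.
\end{proof}

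We now write $x=(r\cos\theta,r\sin\theta,y)$ with $y\in\R^{d-2}$, the variable $y$ being
absent if $d=2$. The corresponding components of $v$ are $(v_r,v_\theta,v_y)$. We
consider the ball and the spindle
\[
\Omega^\circ_\rho:=\{r^2+|y|^2<\rho^2\},\qquad\Omega^\diamond_\rho:=\{r+|y|<\rho\},
\]
near their common boundary point $x_*:=(\rho,0,0)$.

\begin{lem}\label{lem:glide}
Let $\tau\le1/16$, $1\le V\le\tau^{-1/2}$ and $10V\tau\le\rho\le1$, and put
$K_*:=V^2\tau^{1/2}/\rho$. Assume that $\iota\equiv0$ and that, inside
$B:=B(x_*,5V\tau)$, the domain $\Omega$ coincides with $\Omega_\rho^\circ$ (and then set
$j:=1$) or with $\Omega_\rho^\diamond$ (and then set $j:=d-1$). Viewing the weights as
functions of $|v|$, we have
\[
\NN(c_d\tau)\ge c\,\frac{\omega'(V)}{\omega(V)}\,\tau^{-2d}K_*^{\,j},
\qquad c=c(d,\omega,\omega')>0 .
\]
\end{lem}

\begin{proof}
Let $L:=(x_1v_2-x_2v_1)/\rho=rv_\theta/\rho$, and define
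\begin{gather*}
J:=|v|^2-L^2=v_r^2+|v_y|^2+L^2\Bigl(\frac{\rho^2}{r^2}-1\Bigr),\qquad
P:=L-Ve^{-t},\qquad Z:=\rho\theta-V(1-e^{-t}),\\
\Phi:=\frac{J+P^2}\tau+\frac{Z^2+|y|^2}{\tau^3}.
\end{gather*}
These functions are smooth for $x\in B$. We have $J\ge0$ for $x\in\overline\Omega\cap B$,
since $r\le\rho$ there. Both model domains are invariant under rotations in $\theta$, so
specular reflection preserves $L$, and hence $\Phi$. Also $\Phi$ vanishes at $t=0$,
$x=x_*$, $v=(0,V,0)$.

On $\EE$ we have $|P|\le\tau^{1/2}$, so $L\ge V/2$. The bound $J\le\tau$ then gives
\begin{equation}\label{eq:layer}
|v_r|,\,|v_y|\le\tau^{1/2},\qquad0\le L\Bigl(\frac{\rho^2}{r^2}-1\Bigr)\le2\tau,\qquad
0\le\rho-r\le\frac{2\rho\tau}{V^2}=\frac{2\tau^{3/2}}{K_*}.
\end{equation}
Moreover $|Z|,|y|\le\tau^{3/2}$, so that
$|x-x_*|\le(\rho-r)+\rho|\theta|+|y|\le4V\tau$. From $|v|^2=J+(P+Ve^{-t})^2$ and
$V^2\tau\le1$ we get $\bigl||v|^2-V^2\bigr|\le C$. Hence $\EE$ is compact, and on $\EE$ the
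weights $\omega$ and $\omega'$ are comparable to $\omega(V)$ and $\omega'(V)$.

Since $v\cdot\nabla_xL=0$, we compute
\begin{gather*}
\GG J=2d-\frac{2r^2}{\rho^2}-2J,\qquad\GG P^2=\frac{2r^2}{\rho^2}-2P^2,\qquad
\GG|y|^2=2y\cdot v_y,\\
\GG Z^2=2Z\Bigl(P+L\Bigl(\frac{\rho^2}{r^2}-1\Bigr)\Bigr).
\end{gather*}
By \eqref{eq:layer}, on $\EE$ these four quantities are at most $2d$, $2$, $2\tau^2$ and
$4\tau^2$ respectively. So Lemma~\ref{lem:confine} applies.

It remains to bound $|\EE_t|$. For fixed $x$, each component of $(v_r,v_\theta,v_y)$
lies in an interval of length at most $4\tau^{1/2}$. The variable $\rho\theta$ lies in an
interval of length $2\tau^{3/2}$, and $r$ lies in an interval of length
$2\tau^{3/2}/K_*$. Finally $|y|\le\tau^{3/2}$, and in the spindle we also have
$|y|\le\rho-r\le2\tau^{3/2}/K_*$. Altogether, $|\EE_t|\le C\tau^{2d}K_*^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
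For (a), we take a ball $B\subset\Omega$ with center $x_0$ and
$\Phi:=|v|^2/\tau+|x-x_0|^2/\tau^3$. For small $\tau$, Lemma~\ref{lem:confine} applies and
$|\EE_t|\le C\tau^{2d}$.

For (b), we apply Lemma~\ref{lem:glide} with $\rho=1$ and $V=\tau^{-1/2}$. Then
$K_*=\tau^{-1/2}$ and $\NN(c_d\tau)\ge c\,\tau^{-2d-(1-k)/2}$. For $k>1$ we use (a).

For (c) and (d), we place copies of the model domains at a sequence of scales. Let
$\alpha:=0$ in case (c). We write $x=(x_1,z)$ with $z=(x_2,y)$, and we set
$\ell_i:=2^{-i}$, $\rho_i:=\ell_i^{1-\alpha}$ and $z_i:=(2\ell_i,0)$. For
$|z|\le\ell_i/2$, let
\[
g_i(z):=\sqrt{(\rho_i-|y|)^2-x_2^2}-\rho_i\ \text{ if }\alpha=0,\qquad
g_i(z):=\sqrt{\rho_i^2-|z|^2}-\rho_i\ \text{ if }\alpha>0 .
\]
Take $\chi\in C_c^\infty(B(0,1/2))$ equal to $1$ on $B(0,1/4)$, and define
\[
b(z):=\sum_{i\ge i_0}\chi\Bigl(\frac{z-z_i}{\ell_i}\Bigr)\,g_i(z-z_i).
\]
The terms have disjoint supports. The gradient of the $i$-th term is $O(\ell_i^\alpha)$,
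and if $\alpha>0$ its Hessian is $O(\ell_i^{\alpha-1})$. So $b$ is Lipschitz if $\alpha=0$,
and $C^{1,\alpha}$ if $\alpha>0$. We start from a smooth bounded domain which coincides
with $\{x_1<0\}$ near the origin, and we replace that part by $\{x_1<b(z)\}$, with $i_0$
large. In the ball of center $(0,z_i)$ and radius $\ell_i/4$, the resulting domain
$\Omega$ coincides with a translate of $\Omega^\diamond_{\rho_i}$ if $\alpha=0$, and of
$\Omega^\circ_{\rho_i}$ if $\alpha>0$. Lemma~\ref{lem:glide} thus applies whenever
$20V\tau=\ell_i$ and $1\le V\le\tau^{-1/2}$.

If $\alpha=0$, then $K_*=V\tau^{-1/2}/20$, and so
\[
\NN(c_d\tau)\ge c\,\tau^{-\frac{5d-1}2}\,V^{d-1-k}.
\]
The two choices $V=1$ and $V=\tau^{-1/2}$ give (c). If $\alpha>0$, we take $V=1$. Then
$K_*=20^{\alpha-1}\tau^{\alpha-1/2}$, which gives (d).

The proof of (a) and the choice $V=1$ involve only bounded velocities, so they apply to
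arbitrary $\omega,\omega'\in\WW$. This proves the last assertion.
\end{proof}

\section{Return to equilibrium: Proof of Theorem~\ref{th:long}}\label{sec:long}

We use Ne\v cas' inequality \cite[Chapter~IV]{BF}: if $Q$ is a bounded connected
Lipschitz domain, then $\|\varrho\|_{L^2(Q)}\le C_Q\|\nabla\varrho\|_{H^{-1}(Q)}$ for all
$\varrho\in L^2(Q)$ with zero mean.

\begin{proof}[Proof of Theorem~\ref{th:long}]
By linearity we may assume $\mass{f_0}=0$.

\emph{Step 1. Decay in $L^2$.} Let $\bar\omega:=\mu^{-1/2}\in\WW$, and let $\|\cdot\|$ be
the norm of $L^2_{\bar\omega}$. For a bounded solution $f=\mu h$ of zero mass, set
\[
\varrho:=\int f\,dv,\qquad f^\perp:=f-\varrho\mu,\qquad j:=\int vf^\perp dv,\qquad
\Pi:=\int v\otimes v\,f^\perp dv .
\]
In the sense of distributions on $Q:=(0,1)\times\Omega$, we have
\[
\partial_t\varrho=-\Div_xj,\qquad\nabla_x\varrho=-\partial_tj-j-\Div_x\Pi .
\]
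Ne\v cas' inequality gives $\|\varrho\|^2_{L^2(Q)}\le C\int_0^1\|f^\perp\|^2dt$. By the
Gaussian Poincar\'e inequality and \eqref{eq:entropy} with $\beta(s)=s^2$,
\[
\|f(1)\|^2\le\int_0^1\|f\|^2dt\le C\int_0^1\!\!\int_\OO|\nabla_vh|^2\mu
\le C\bigl(\|f_0\|^2-\|f(1)\|^2\bigr),
\]
with $C=C(\Omega)$. By iteration and density, there is $\lambda=\lambda(\Omega)>0$ such
that $\|S(t)f_0\|\le Ce^{-2\lambda t}\|f_0\|$ for all $f_0\in L^2_{\bar\omega}$ of zero
mass.

\emph{Step 2. The other spaces.} Set $\omega_\pm:=\la v\ra^{\pm(d+1)}\omega$. By the last
assertion of Proposition~\ref{prop:growth} and by Theorem~\ref{th:ultra}~(i) with $k=0$,
each arrow in
\[
L^p_\omega\subset L^1_{\omega_-}\longrightarrow L^1_{\bar\omega}\longrightarrow
L^2_{\bar\omega}\longrightarrow L^\infty_{\bar\omega}\longrightarrow
L^\infty_{\omega_+}\subset L^q_\omega
\]
is realized by the semigroup at some fixed time. Let $T_*$ be the sum of these four times.
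Inserting Step 1 at $L^2_{\bar\omega}$, we get
\[
\|S(t)f_0\|_{L^q_\omega}\le Ce^{-2\lambda t}\|f_0\|_{L^p_\omega}
\le Ce^{-\lambda t}t^{-\nu\vartheta}\|f_0\|_{L^p_\omega},\qquad t\ge T_* .
\]
For $t\le T_*$, the result follows from \eqref{eq:ultra} and \eqref{eq:growth}.
\end{proof}

\end{document}
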